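\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
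\newcommand{\age}{\operatorname{age}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\orb}{\mathrm{orb}}

\title{The wall-crossing formula in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral identity of Kontsevich and Soibelman was designed to produce wall-crossing formulas, and it is now known as an isomorphism of motives. We lift wall-crossing itself to an isomorphism of motives, for a torus acting with arbitrary weights on a smooth variety with an invariant function, in any characteristic. We deduce a Landau-Ginzburg/Calabi-Yau correspondence for motivic vanishing cycles. We also show that the exceptional fibers of two crepant resolutions of an isolated quasi-homogeneous singularity have isomorphic rational motives after multiplication by a projective space. Wang's conjecture follows for such resolutions when one of the two fibers has a finite-dimensional motive. A separate argument with integral coefficients shows that the motive of a semiprojective variety is generated by its motives at infinity and by its fixed components of nonpositive total weight.
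\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{State of the art}
Motivic Donaldson-Thomas invariants depend on a stability condition, and the theory of Kontsevich and Soibelman \cite{KS} describes how they change across a wall. Its local input is the integral identity, which concerns a function invariant under an action of $\gm$. In Grothendieck rings of varieties this identity is due to L\^e \cite{Le} and to Nicaise and Payne \cite{NP}. Ivorra, and then Pham \cite{Pham} for algebraic spaces over a general base, upgraded it to an isomorphism involving the nearby functors of Ayoub \cite{Ay1}. Descombes and Scholbach \cite{DS} recently did the same for the Thom-Sebastiani formula.

One would now like to lift the consequences of these identities as well. The integral identity computes the loci that are removed and inserted at a wall. This determines the difference of the two sides in a Grothendieck group, but it provides no isomorphism between them. The same gap separates Kontsevich's theorem on birational Calabi-Yau varieties from the first part of the following conjecture.

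\begin{conjecture}[Wang \cite{Wang}, Orlov \cite{Orlov}]
Two smooth projective varieties have isomorphic rational Chow motives if they are $K$-equivalent (Wang), or if they are derived equivalent (Orlov).
\end{conjecture}

Isomorphisms of Chow motives are known for ordinary flops \cite{LLW}, for semismall resolutions of the same variety \cite{dCM} and for birational hyperk\"ahler varieties \cite{Riess}. Standard flips, which correspond to actions with weights $\pm1$, are treated in \cite{Jiang}. Ivorra and Sebag \cite{IS} study Wang's conjecture assuming Kimura's conjecture.

For arbitrary weights the two sides of a wall are orbifolds. They have been compared through derived categories and matrix factorizations \cite{Kaw,HW,BFK,HL}. For the gauged linear sigma model \cite{Witten} of a Calabi-Yau hypersurface, Chiodo and Ruan \cite{CR} compare their cohomologies. Neither approach gives an isomorphism of motives, since a derived category only sees a motive with its Tate twists forgotten.

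\subsection*{Main results}
Let $X$ be a smooth variety with a $\gm$-action and a good quotient $X\to Q$. Let $X_+$ be the complement of the repeller and $X_-$ the complement of the attractor. For a fixed component $F$, let $\kappa_F$ be the sum of the tangent weights along $F$, and let $d_F^-$ be the number of negative ones. We write $h_Q(-)$ for the rational motive relative to $Q$ and $\tw{n}=(-n)[-2n]$. For $t\in\Q$ with denominator $m$ we put $X^t=X^{\mu_m}$. Ages and fractional twists are recalled in the conventions. The following is the case $T=\gm$ of theorem \ref{thm:wall} and corollary \ref{cor:nearby}.

\begin{mainthm}\label{A}
Suppose that $\kappa_F=\kappa\geq0$ for all $F$, and set
\[
H_\pm=\bigoplus_{-1<t\leq0}\ \bigoplus_{C\in\pi_0(X_\pm^t)}h_Q(C/\gm)\tw{\age_C(t)-\kappa t}.
\]
Then there is an isomorphism
\[
H_+\simeq H_-\oplus\bigoplus_F\bigoplus_{j=0}^{\kappa-1}h_Q(F)\tw{d_F^-+j}.
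\]
The same formula holds for the nearby cycles and for the vanishing cycles of any invariant function.
\end{mainthm}

The isomorphism does not respect the sectors indexed by $t$, because a summand lost by one sector reappears in another (example \ref{ex:three}). The case $\kappa=0$ leads to the next statement (theorem \ref{thm:phases} and corollary \ref{cor:geometric}).

\begin{mainthm}\label{B}
For a Calabi-Yau gauged Landau-Ginzburg model whose gauge group is a torus, the orbifold motive of vanishing cycles is independent of the phase. In particular, the smooth projective varieties attached to two geometric phases have isomorphic rational Chow motives.
\end{mainthm}

This is what Orlov's conjecture predicts for derived equivalences obtained from toric wall-crossing, such as those of \cite{HW,FK}. The case $\kappa>0$ applies to crepant resolutions that need not be related by any wall-crossing of smooth varieties.

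\begin{mainthm}\label{C}
Let $S$ be a normal Gorenstein complex variety with isolated quasi-homogeneous singularities. Let $X$ and $X'$ be projective crepant resolutions of $S$, with fibers $E_s$ and $E'_s$ over a singular point $s$.
\begin{enumerate}
\item With integral coefficients, $h(E_s)$ and $h(E'_s)$ are Chow motives, and each is a direct summand of a finite sum of Tate twists of the other.
\item With rational coefficients, $h(E_s\times\PP^{\kappa-1})\simeq h(E'_s\times\PP^{\kappa-1})$, where $\kappa$ is the weight of the volume form of the singularity.
\item If $S$ is projective and every $h(E_s)$ is finite-dimensional in the sense of Kimura, then $h(X)\simeq h(X')$ with rational coefficients.
\end{enumerate}
\end{mainthm}

Nothing is assumed about $X'$ in (3). Its hypothesis holds automatically for Brieskorn-Pham singularities (example \ref{ex:BP}), and it is used only to cancel summands. We do not know how to remove it, and we do not prove Wang's conjecture in general. We also do not treat non-abelian gauge groups.

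\subsection*{Another result}
The proof of theorem \ref{A} needs rational coefficients, because it passes through orbifolds. Part (1) of theorem \ref{C} rests on a different argument, which takes no quotients (see theorem \ref{thm:integral}).

\begin{mainthm}\label{D}
Let $Y$ be a smooth semiprojective variety with core $E$. With coefficients in $\Z[1/p]$, where $p$ is the characteristic exponent, let $\mathcal A$ be a class of Chow motives stable under finite sums, summands and Tate twists. Suppose that $h(F)\in\mathcal A$ for every fixed component with $\kappa_F\leq0$, and that all the motives $h_c(Y^{\mu_m}\setminus E)$ lie in the thick subcategory generated by $\mathcal A$. Then $h(F)\in\mathcal A$ for every fixed component.
\end{mainthm}

In particular, the motive of a smooth projective $\gm$-variety is generated by the fixed components with $\kappa_F\leq0$ alone. The idea of rotating an element of the circle and watching its fixed locus jump comes from the rigidity theorems of Bott and Taubes \cite{BT}. The use we make of it is modelled on the vanishing of symplectic cohomology in the work of McLean and Ritter \cite{MR} and of Ritter and \v{Z}ivanovi\'c \cite{RZ}. We replace their continuation maps by Bia\l ynicki-Birula decompositions.

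\subsection*{Structure of the manuscript}
Section \S\ref{s1} contains two lemmas on relative Chow motives. In section \S\ref{s2} we prove the wall-crossing formula, and in section \S\ref{s3} we apply it to vanishing cycles. Section \S\ref{s4} treats semiprojective varieties, first with rational and then with integral coefficients. Theorem \ref{C} is proved in section \S\ref{s5}. The appendix \S\ref{s6} recalls the cancellation properties that we need.

\section*{Conventions}

\subsection*{Spaces}
We work over an algebraically closed field $k$. Varieties are reduced, separated and of finite type. We denote by $T$ a torus and by $N$ its lattice of cocharacters.

Write an element $\theta\in N_\Q/N$ as $\nu/m$ with $\nu\in N$. It defines a homomorphism $\nu\colon\mu_m\to T$. If $T$ acts on a smooth variety $X$, then the fixed locus $X^\theta$ of this homomorphism is smooth and $T$-stable. If $\mu_m$ acts on $T_xX$ by the characters $a_j\in\Z/m$, we put
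\[
\age_x(\theta)=\sum_j\{a_j/m\},
\]
where $\{\cdot\}$ is the fractional part. This function is locally constant on $X^\theta$.

\subsection*{Motives}
We write $\DM(S)$ for the stable category of constructible \'etale motives over $S$ with rational coefficients, with its six operations \cite{Ay2,CD}. For a proper morphism $p\colon P\to S$ we put $h_S(P)=p_*\one_P$. Over $\Spec k$ we write $h(P)$, and we write $h_c(P)=p_!\one_P$ for any variety $P$.

Fractional twists are a bookkeeping device. For $a\in\Q$, the symbol $M\tw{a}$ denotes $M\tw{\lfloor a\rfloor}$ placed in degree $a\bmod\Z$, in the category of $\Q/\Z$-graded objects of $\DM(S)$.

\section{Chow motives of torus quotients}\label{s1}

We use the Chow weight structure of H\'ebert and Bondarko \cite{Heb,Bon3}. Its heart $\Chow(S)$ is stable under summands and twists, and it contains $h_S(P)$ whenever $P$ is smooth over $k$ and proper over $S$. We need the following properties.
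\begin{itemize}
\item If $A$ has weights $\leq0$ and $B$ has weights $\geq0$, then $\Hom(A,B[1])=0$.
\item The functors $g^*,g_!$ preserve weights $\leq0$, and the functors $g_*,g^!$ preserve weights $\geq0$.
\item The weight structure is glued from those of an open subset and of its complement. Hence membership in $\Chow(S)$ is a Zariski-local condition.
\end{itemize}

\begin{lem}\label{lem:exchange}
Let $i\colon Z\to S$ be a closed immersion with open complement $j$. If $A,B\in\Chow(S)$ and $j^*A\simeq j^*B$, then
\[
A\oplus i_*i^*B\simeq B\oplus i_*i^*A.
\]
\end{lem}

\begin{proof}
The obstruction to extending the given isomorphism to a morphism $a\colon A\to B$ lies in $\Hom(i^*A,i^!B[1])=0$. Consider the naturality square of $\mathrm{id}\to i_*i^*$ for $a$. The induced map on fibers is the isomorphism $j_!j^*a$, so the square is homotopy cartesian. We obtain a distinguished triangle
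\[
A\longrightarrow B\oplus i_*i^*A\longrightarrow i_*i^*B\longrightarrow A[1].
\]
Its last arrow vanishes because $i_*i^*B$ has weights $\leq0$.
\end{proof}

Let $u\colon U\to U/\Gamma$ be the quotient of a quasi-projective variety by a finite diagonalizable group scheme. The quotient by the identity component of $\Gamma$ is a universal homeomorphism. Hence, by separatedness and descent for rational motives \cite{CD}, we have
\begin{equation}\label{eq:inv}
\one_{U/\Gamma}\simeq(u_*\one_U)^{\Gamma(k)}.
\end{equation}

\begin{lem}\label{lem:slice}
Let $T$ act with finite stabilizers on a smooth variety $X$ admitting a good quotient $X/T$. Let $x$ be a closed point with stabilizer $\Gamma$. Then there is a smooth affine $\Gamma$-stable subvariety $U\ni x$ such that $T_xX=T_xU\oplus T_x(Tx)$ and $U/\Gamma\to X/T$ is an open immersion. Consequently, $\one_{X/T}\in\Chow(X/T)$.
\end{lem}

\begin{proof}
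All orbits are closed, and they are the fibers of the quotient. We may therefore assume that $X$ is affine, and we may discard any closed invariant subset not containing $x$.

Lift a basis of characters of the torus $Tx=T/\Gamma$ to semi-invariant functions on $X$. After shrinking $X$ they are units, so they define an equivariant retraction $\varphi\colon X\to T/\Gamma$. It is smooth along $Tx$, hence everywhere after a further shrinking. The fiber $U=\varphi^{-1}(1)$ satisfies $X=T\times^\Gamma U$ and has the required properties. The last assertion follows from \eqref{eq:inv}.
\end{proof}

\section{The wall-crossing formula}\label{s2}

We first compare the two sides of a wall in a single sector, up to error terms supported on the fixed locus. We then sum over the sectors and cancel the error terms.

\subsection{Generalities on walls}

\begin{defn}
A \textit{wall} consists of a smooth $T$-variety $X$ with a good quotient $q\colon X\to Q$, together with a primitive cocharacter $\lambda$, such that every cocharacter fixing a point of $X$ is a multiple of $\lambda$. The wall has \textit{discrepancy} $\kappa$ if the weights of $\lambda$ on $T_xX$ add up to $\kappa$ for all $x\in X^\lambda$.
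\end{defn}

Let $X^+$ and $X^-$ be the sets of points $x$ for which $\lambda(s)x$ has a limit as $s\to0$ and as $s\to\infty$, respectively. Since $q$ is affine, these sets are closed and $X^+\cap X^-=X^\lambda$. By \cite{BB}, $X^\pm$ is the disjoint union of affine space bundles $X_F^\pm\to F$ over the components $F$ of $X^\lambda$. The rank $d_F^+$ is the number of positive weights along $F$, and $d_F^-$ is the number of negative ones. We set
\[
X_+=X\setminus X^-,\qquad X_-=X\setminus X^+,\qquad Z=q(X^\lambda).
\]
The closed subvariety $Z\subset Q$ is the disjoint union of the quotients $F/T$.

\begin{lem}\label{lem:geometry}
The torus acts on $X_\pm$ with finite stabilizers. The good quotients $X_\pm/T$ exist and are projective over $Q$. They are isomorphic to $Q$ over $Q\setminus Z$, and the preimage of $F/T$ in $X_\pm/T$ is $(X_F^\pm\setminus F)/T$.
\end{lem}

\begin{proof}
The first assertion is clear. If $\nu(s)x$ has a limit as $s\to0$ for a cocharacter $\nu$, then $\nu$ fixes this limit, so $\nu$ is a multiple of $\lambda$. Let $\eta$ be a character with $\langle\eta,\lambda\rangle>0$. By the Hilbert-Mumford criterion, $X_\pm$ is the semistable locus of $\pm\eta$ relative to $Q$. This gives the projective quotients. The same criterion shows that $q^{-1}(Z)=X^+\cup X^-$, and the remaining assertions follow.
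\end{proof}

\subsection{The case of one sector}

\begin{prop}\label{prop:sector}
For every wall there is an isomorphism in $\DM(Q)$
\[
h_Q(X_+/T)\oplus\bigoplus_F\bigoplus_{0\leq j<d_F^-}h_Q(F/T)\tw j
\ \simeq\
h_Q(X_-/T)\oplus\bigoplus_F\bigoplus_{0\leq j<d_F^+}h_Q(F/T)\tw j.
\]
\end{prop}

\begin{proof}
By lemmas \ref{lem:slice} and \ref{lem:geometry}, the two motives $h_Q(X_\pm/T)$ belong to $\Chow(Q)$ and agree outside $Z$. By lemma \ref{lem:exchange} and proper base change, it is enough to compute $g_*\one$ for the projective morphism
\[
g\colon(X_F^\pm\setminus F)/T\longrightarrow F/T.
\]
Put $d=d_F^\pm$, which we may assume to be positive. The powers of a relatively ample class define a morphism
\[
\bigoplus_{0\leq j<d}\one\tw j\longrightarrow g_*\one.
\]
We check at geometric points that it is an isomorphism.

Let $x$ be a geometric point of $F$, with stabilizer $H$. The fiber of $X_F^\pm$ over $x$ is the spectrum of a graded polynomial ring. Since $H$ is diagonalizable, we can choose $H$-homogeneous generators. Up to a universal homeomorphism, the fiber of $g$ is therefore $(\A^d\setminus0)/H$. This is the quotient of a weighted projective space by a finite subgroup scheme of its torus, so it is also such a quotient of $\PP^{d-1}$. The torus acts trivially on $h(\PP^{d-1})$. By \eqref{eq:inv}, pullback to $\PP^{d-1}$ is thus an isomorphism on motives. The ample class pulls back to a nonzero multiple of the hyperplane class, and we conclude by the projective bundle formula.
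\end{proof}

\subsection{The sum over the sectors}
Consider a wall of discrepancy $\kappa$. Fix a set $\Theta\subset N_\Q$ of representatives of $N_\Q/(N+\Q\lambda)$; for $T=\gm$ we take $\Theta=\{0\}$. Every element of $N_\Q/N$ is uniquely of the form $\theta+t\lambda$ with $\theta\in\Theta$ and $t\in\Q\cap(-1,0]$. We put
\[
H_\pm=\bigoplus_{\theta\in\Theta}\ \bigoplus_{-1<t\leq0}\ \bigoplus_{C\in\pi_0(X_\pm^{\theta+t\lambda})}h_Q(C/T)\tw{\age_C(\theta+t\lambda)-\kappa t}.
\]
This sum is finite, because only finitely many stabilizers occur on $X_\pm$ and they are finite. Similarly, $X^\theta$ is empty for all but finitely many $\theta\in\Theta$. For a component $F$ of $X^\theta\cap X^\lambda$, we now let $d_F^-$ denote the number of negative weights of $\lambda$ on the tangent space of $X^\theta$ along $F$.

\begin{theorem}\label{thm:wall}
For a wall of discrepancy $\kappa\geq0$, there is an isomorphism
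\[
H_+\simeq H_-\oplus\bigoplus_{\theta\in\Theta}\ \bigoplus_{F\in\pi_0(X^\theta\cap X^\lambda)}\ \bigoplus_{j=0}^{\kappa-1}h_Q(F/T)\tw{\age_F(\theta)+d_F^-+j}.
\]
\end{theorem}

\begin{proof}
Fix $\theta\in\Theta$. The $\lambda$-fixed locus of $X^{\theta+t\lambda}$ is $X^\theta\cap X^\lambda$ for every $t$. Let $F$ be one of its components. Decompose the tangent space of $X$ at a point of $F$ into lines on which $\theta$ acts by $a_l\in\Q/\Z$ and $\lambda$ acts with weight $w_l$. For real $t$, define
\[
e(t)=\sum_l\{a_l+tw_l\}-\kappa t,\qquad
d^\pm(t)=\#\{\,l\mid \pm w_l>0,\ a_l+tw_l\in\Z\,\}.
\]
For rational $t$, the number $e(t)$ is the twist that the definition of $H_\pm$ attaches to the component of $X^{\theta+t\lambda}$ containing $F$. The numbers $d^\pm(t)$ are the ranks of the attractor and of the repeller of $F$ in this component.

Each component of $X^{\theta+t\lambda}$ is itself a wall, whose quotient is closed in $Q$. Apply proposition \ref{prop:sector} to all of them, twist, and take the sum. We obtain
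\begin{equation}\label{eq:stable}
H_+\oplus R^-\simeq H_-\oplus R^+,
\end{equation}
where $R^\pm$ is a finite sum of motives $h_Q(F/T)\tw a$. For a given pair $(\theta,F)$, the twists $a$ occurring in $R^\pm$ are the exponents of
\[
r^\pm(z)=\sum_{-1<t\leq0}z^{e(t)}\,\frac{1-z^{d^\pm(t)}}{1-z}.
\]

Since $\sum_l w_l=\kappa$, the function $e$ is constant between its points of discontinuity. Its one-sided limits are
\[
e(t^+)=e(t)+d^-(t),\qquad e(t^-)=e(t)+d^+(t).
\]
The following sum therefore telescopes:
\[
(1-z)\big(r^+(z)-r^-(z)\big)=\sum_{-1<t\leq0}\big(z^{e(t^+)}-z^{e(t^-)}\big)=z^{e(0^+)}-z^{e((-1)^+)}.
\]
We have $e(0^+)=\age_F(\theta)+d_F^-$ and $e((-1)^+)=e(0^+)+\kappa$. Hence
\[
r^+(z)=r^-(z)+z^{\age_F(\theta)+d_F^-}(1+z+\dots+z^{\kappa-1}).
\]
Thus $R^+$ is the direct sum of $R^-$ and of the last term in the statement.

It remains to cancel $R^-$ in \eqref{eq:stable}. The variety $F/T$ is connected, and $F/T\to Q$ is a closed immersion. So the endomorphism ring of $h_Q(F/T)\tw a$ is $\operatorname{End}(\one_{F/T})=\Q$, and lemma \ref{lem:cancel} applies to each summand of $R^-$.
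\end{proof}

The last step is the reason for working over $Q$. No such cancellation is known for arbitrary Chow motives over $k$.

\begin{ex}\label{ex:three}
Let $\gm$ act on $\A^3$ with weights $(3,-1,-1)$, so that $\kappa=1$ and $Q=\A^2/\mu_3$. Let $\delta$ be the skyscraper motive at the origin. The sectors $t=0,-\frac13,-\frac23$ give $H_+=\one_Q\oplus\delta\tw1\oplus\delta\tw2$. On the other side there is a single sector, the total space of $\mathcal O_{\PP^1}(-3)$, and $H_-=\one_Q\oplus\delta\tw1$. One twisted sector turns into the exceptional curve, while the other is the wall-crossing term.
\end{ex}

\section{The Landau-Ginzburg/Calabi-Yau correspondence}\label{s3}

In this section we introduce an invariant function and prove theorem \ref{B}.

\subsection{Motivic vanishing cycles}
For $f\colon S\to\A^1$, let $i$ and $j$ be the inclusions of $f^{-1}(0)$ and of its complement. Let $\Psi_f$ be the tame nearby functor of \cite{Ay1,Ay2}. There is a natural transformation $i^*\to\Psi_fj^*$, compatible with Tate twists, smooth pullbacks and proper pushforwards. We denote its fiber by $\Phi_f$. If $f$ is smooth, then $\Phi_f(\one)=0$.

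\begin{cor}\label{cor:nearby}
Let $f$ be a $T$-invariant function on a wall of discrepancy $\kappa\geq0$. Theorem \ref{thm:wall} remains true if each motive $h_Q(P)$ is replaced by the direct image of $\Phi_{f|P}(\one_P)$ to the zero fiber of $f$ in $Q$. The same holds for $\Psi$, and for any specialization system over $\A^1$ in the sense of \cite{Ay1}.
\end{cor}

\begin{proof}
The function descends to $Q$, and every variety $P$ in the formula is proper over $Q$. Apply the relevant functor on $\DM(Q)$ to the isomorphism of theorem \ref{thm:wall}.
\end{proof}

\begin{lem}\label{lem:reduction}
Let $s$ be a section of a vector bundle $\mathcal E$ of rank $r$ on a smooth variety, transverse to the zero section, with zero locus $Z$. Let $f$ be the fiberwise linear function defined by $s$ on the total space of $\mathcal E^\vee$. Then $\Phi_f(\one)\simeq\one_Z\tw r$.
\end{lem}

\begin{proof}
The critical locus of $f$ is $Z$, so $\Phi_f(\one)$ is supported on $Z$.

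Consider first $f_0=\sum x_ly_l$ on $\A^r\times\A^r$, which is invariant for the weights $(1,-1)$. The integral identity \cite{Pham} states that the compactly supported direct image of $\Psi_{f_0}(\one)|_{\A^r\times0}$ is the twist by $\tw r$ of the nearby cycles of $f_0$ on the fixed locus. These vanish, because $f_0$ is zero there. As $\Phi_{f_0}(\one)$ is supported at the origin, its stalk is $h_c(\A^r)=\one\tw r$.

In general, $f$ is Zariski-locally near $Z$ a smooth pullback of $f_0$. Hence $M=\Phi_f(\one)|_Z\tw{-r}$ is Zariski-locally isomorphic to $\one$. On a smooth connected variety, $\Hom(\one,\one[n])$ is $\Q$ for $n=0$ and zero otherwise. So the Zariski sheaf of mapping complexes from $\one$ to $M$ is a locally constant sheaf of one-dimensional $\Q$-vector spaces. It is constant because the components of $Z$ are irreducible, and a generating section is an isomorphism $\one\simeq M$.
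\end{proof}

\subsection{Independence of the phase}

\begin{defn}
A \textit{gauged Landau-Ginzburg model} with group $T$ consists of a smooth $T$-variety $X$ that is equivariantly projective over an affine variety, a linearized ample line bundle $L$, and an invariant function $f$. It is \textit{Calabi-Yau} if $\omega_X$ is equivariantly trivial. A \textit{phase} is a rational character $\chi$ such that $T$ has finite stabilizers on the semistable locus $X^{\sst}(\chi)$ of the twist of $L$ by $\chi$.
\end{defn}

All the quotients are projective over $Q_0=\Spec\mathcal O(X)^T$. For a phase $\chi$ we put
\[
H^{\orb}(\chi)=\bigoplus_{\theta\in N_\Q/N}\ \bigoplus_{C\in\pi_0(X^{\sst}(\chi)^\theta)}h_{Q_0}(C/T)\tw{\age_C(\theta)},
\qquad
\Phi^{\orb}(\chi)=\Phi_f\big(H^{\orb}(\chi)\big).
\]
Thus $\Phi^{\orb}(\chi)$ is the sum of the vanishing cycles of $f$ on all sectors, twisted by the ages.

\begin{theorem}\label{thm:phases}
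For any two phases $\chi,\chi'$ of a Calabi-Yau model, we have $\Phi^{\orb}(\chi)\simeq\Phi^{\orb}(\chi')$.
\end{theorem}

\begin{proof}
We use the standard description of the variation of torus quotients \cite{DH,Th}. The set $P(x)$ of characters for which $x$ is semistable is a rational polyhedron, and only finitely many such polyhedra occur. Every face of $P(x)$ is of the form $P(x')$. The affine span of $P(x)$ is parallel to the annihilator of the cocharacters fixing $x$. Hence the phases are the characters lying in no $P(x)$ of positive codimension, and $X^{\sst}(\chi)$ is locally constant on the set of phases.

Consider the finitely many proper affine subspaces spanned by polyhedra $P(x)$. Move $\chi$ and $\chi'$ slightly, so that they lie on none of these subspaces. We may also arrange that the segment joining them avoids those of codimension at least two, and meets the hyperplanes one at a time.

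Let $\chi_0$ be a point where the segment meets a hyperplane, and let $\lambda$ be a primitive normal vector of this hyperplane. Every cocharacter fixing a point of $X^{\sst}(\chi_0)$ is a multiple of $\lambda$. So $X^{\sst}(\chi_0)$ is a wall, and its discrepancy is zero because $\omega_X$ is equivariantly trivial.

For a character $\eta$ and small $\varepsilon>0$, the locus $X^{\sst}(\chi_0+\varepsilon\eta)$ is the $\eta$-semistable locus of $X^{\sst}(\chi_0)$ relative to its quotient. By the proof of lemma \ref{lem:geometry}, the semistable loci of the two adjacent phases are therefore $X^{\sst}(\chi_0)_\pm$. Push the isomorphism of theorem \ref{thm:wall} forward to $Q_0$, apply $\Phi_f$, and repeat at each crossing.
\end{proof}

\begin{defn}
A phase $\chi$ is \textit{geometric with target} $Z$, a nonempty smooth projective variety, if there is a $T$-stable open subset $W\subset X^{\sst}(\chi)$ with the following properties.
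\begin{itemize}
\item The torus acts freely on $W$, and $W$ contains all the critical points of $f$ in $X^{\sst}(\chi)\cap f^{-1}(0)$.
\item The pair $(W/T,f)$ is isomorphic to an open neighborhood of $Z$ in a total space as in lemma \ref{lem:reduction}.
\end{itemize}
\end{defn}

\begin{cor}\label{cor:geometric}
If a Calabi-Yau model has geometric phases with targets $Z$ and $Z'$, then $h(Z)\simeq h(Z')$.
\end{cor}

\begin{proof}
Let $x\in X^{\sst}(\chi)^\theta$ be a point with $df_x\neq0$. The covector $df_x$ is invariant under the stabilizer, so it is nonzero on $T_xX^\theta$. It also kills the tangent space of the orbit. Hence $f$ is smooth at $x$ on the slice given by lemma \ref{lem:slice} for $X^{\sst}(\chi)^\theta$. By \eqref{eq:inv}, the vanishing cycles of this sector are zero near the image of $x$.

The sectors with $\theta\neq0$ do not meet $W$, so they contribute nothing. By lemma \ref{lem:reduction}, the direct image of $\Phi^{\orb}(\chi)$ to $\Spec k$ is $h(Z)\tw r$. Theorem \ref{thm:phases} now gives $h(Z)\tw r\simeq h(Z')\tw{r'}$. Comparing the lowest degrees of the $\ell$-adic realizations, we find $r=r'$.
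\end{proof}

\begin{ex}
Let $Z\subset\PP^{n-1}$ be a smooth hypersurface defined by a form $w$ of degree $n$. Take $X=\A^n\times\A^1$ with weights $(1,\dots,1,-n)$ and $f(x,y)=y\,w(x)$. Writing $q\colon\A^n/\mu_n\to\Spec k$ for the projection, the two phases give
\[
h(Z)\tw1\simeq q_*\Phi_w(\one_{\A^n/\mu_n})\oplus\one\tw1\oplus\dots\oplus\one\tw{n-1}.
\]
This is the simplest case of the correspondence of \cite{CR}, lifted to motives.
\end{ex}

\section{Motives of semiprojective varieties}\label{s4}

In this section we recover the compact part of a conical variety from its geometry at infinity.

\subsection{The Bia\l ynicki-Birula decompositions}
A smooth connected $\gm$-variety $Y$ is \textit{semiprojective} if it has an equivariant projective morphism to an affine variety that the action contracts to one point as $s\to0$. The fiber $E$ over this point is the \textit{core}. Every point of $Y$ has a limit at $0$, and $E$ is the set of points having a limit at $\infty$. Each component $C$ of $Y^{\mu_m}$ is again semiprojective, with core $C\cap E$.

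For integral statements we use Voevodsky's category of geometric motives over $k$ with coefficients in $\Lambda=\Z[1/p]$, where $p$ is the characteristic exponent. It contains the category $\Chow_\Lambda$ of Chow motives as the heart of a weight structure. It has an exact weight complex functor to $K^b(\Chow_\Lambda)$ extending the identity of $\Chow_\Lambda$ \cite{Bon1,Bon2}.

By \cite{BB}, $Y$ has a filtration by closed subsets whose successive differences are the attractors of the fixed components $F$. The core is filtered in the same way by the repellers. These are affine space bundles over the smooth projective varieties $F$. The localization triangles split for weight reasons, so that, as in \cite{Bro},
\begin{equation}\label{eq:BB}
h_c(Y)\simeq\bigoplus_Fh(F)\tw{d_F^+},\qquad h(E)\simeq\bigoplus_Fh(F)\tw{d_F^-}.
\end{equation}
This holds with coefficients in $\Lambda$ or in $\Q$. For each component $C$ of $Y^{\mu_m}$ we also have the distinguished triangle
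\begin{equation}\label{eq:loc}
h_c(C\setminus E)\longrightarrow h_c(C)\longrightarrow h(C\cap E)\longrightarrow h_c(C\setminus E)[1].
\end{equation}

\subsection{Rational coefficients}

\begin{prop}\label{prop:link}
Suppose that $\kappa_F=\kappa>0$ for every fixed component of $Y$. With rational coefficients, we have
\[
h(E\times\PP^{\kappa-1})\simeq\bigoplus_{-1<t\leq0}\ \bigoplus_{C\in\pi_0((Y\setminus E)^t)}h(C/\gm)\tw{\age_C(t)-\kappa t}.
\]
\end{prop}

\begin{proof}
Choose a linearized ample line bundle. Let $\mu_F$ be its weight along $F$, with the sign chosen so that it increases along orbits from $0$ to $\infty$. For $y\in Y$, let $\mu_0(y)$ and $\mu_\infty(y)$ be the weights at the two limits, with $\mu_\infty(y)=+\infty$ if $y\notin E$. Then $Y^{\sst}(\chi)$ is defined by $\mu_0(y)\leq\chi\leq\mu_\infty(y)$, and it has a projective good quotient. It is empty for $\chi\ll0$, and it equals $Y\setminus E$ for $\chi\gg0$.

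The semistable locus changes only at the values $\chi_0=\mu_F$. There $Y^{\sst}(\chi_0)$ is a wall of discrepancy $\kappa$, with $Y^{\sst}(\chi_0)_\pm=Y^{\sst}(\chi_0\pm\varepsilon)$. Its fixed components are those of weight $\chi_0$. Apply theorem \ref{thm:wall} at each of these values and push forward to $\Spec k$. The right-hand side of the statement becomes
\[
\bigoplus_F\bigoplus_{j=0}^{\kappa-1}h(F)\tw{d_F^-+j},
\]
which is $h(E)\otimes h(\PP^{\kappa-1})$ by \eqref{eq:BB}.
\end{proof}

\subsection{Integral coefficients}

\begin{theorem}\label{thm:integral}
Let $\mathcal A\subset\Chow_\Lambda$ be a full subcategory stable under finite sums, direct summands and the twists $\tw{\pm1}$. Assume that
\begin{enumerate}
\item $h(F)\in\mathcal A$ for every fixed component with $\kappa_F\leq0$;
\item for every $m\geq1$, the motive $h_c(Y^{\mu_m}\setminus E)$ lies in the thick subcategory generated by $\mathcal A$.
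\end{enumerate}
Then $h(F)\in\mathcal A$ for every fixed component $F$. In particular $h(E)\in\mathcal A$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the quotient of $\Chow_\Lambda$ by the ideal of morphisms factoring through objects of $\mathcal A$. The weight complex gives an exact functor to $K^b(\mathcal C)$, which kills the thick subcategory generated by $\mathcal A$. By (2), the middle arrow of \eqref{eq:loc} is then an isomorphism in $\mathcal C$. Let $d_F^\pm(C)$ be the numbers of positive and negative weights of $C$ along $F$. Applying \eqref{eq:BB} to $C$, we get
\begin{equation}\label{eq:cont}
\bigoplus_{F\subset C}h(F)\tw{d_F^-(C)}\simeq\bigoplus_{F\subset C}h(F)\tw{d_F^+(C)}\qquad\text{in }\mathcal C.
\end{equation}

Let $w_l$ be the tangent weights of $Y$ along $F$. For real $t$, put $a_F(t)=\sum_l\{tw_l\}$, and denote the one-sided limits of this function by $a_F(t^\pm)$. For real $c$, let $\mathcal P(t^\pm,c)$ be the class of retracts in $\mathcal C$ of finite sums of objects
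\[
h(F)\tw n\qquad\text{with } n\in\Z,\quad n\geq a_F(t^\pm)+c.
\]
By (1), the components with $\kappa_F\leq0$ only contribute zero objects.

We first claim that for rational $t$,
\begin{equation}\label{eq:jump}
\mathcal P(t^+,c)\subset\mathcal P(t^-,c).
\end{equation}
Let $C$ be the component of $Y^t$ containing $F$. Every fixed component $F'\subset C$ satisfies
\[
a_{F'}(t^+)=\age_C(t)+d_{F'}^-(C),\qquad a_{F'}(t^-)=\age_C(t)+d_{F'}^+(C).
\]
By \eqref{eq:cont}, $h(F)\tw n$ is a retract of the sum of the objects $h(F')\tw{n'}$ with $n'=n-d_F^-(C)+d_{F'}^+(C)$. Since $n'-a_{F'}(t^-)=n-a_F(t^+)$, the claim follows.

Next, let $t<t'$ be such that all the functions $a_F$ are continuous on $(t,t')$. Then $a_F(t'^-)=a_F(t^+)+\kappa_F(t'-t)$. The relevant components have $\kappa_F\geq1$, so
\begin{equation}\label{eq:drift}
\mathcal P(t'^-,c)\subset\mathcal P(t^+,c+t'-t).
\end{equation}

Let $b$ be a positive integer. The functions $a_F$ have period one. They have finitely many discontinuities in $[0,b]$, all of them rational. Applying \eqref{eq:jump} and \eqref{eq:drift} alternately, we obtain
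\[
\mathcal P(0^+,c)=\mathcal P(b^+,c)\subset\mathcal P(0^+,c+b).
\]
Take $c=-\dim Y$ and $b>2\dim Y$. Since $0\leq a_F(0^+)\leq\dim Y$, the left-hand side contains every $h(F)$. Hence $h(F)$ is a retract in $\mathcal C$ of a sum of objects $h(F')\tw n$ with $n>\dim Y$. For such $n$,
\[
\Hom\big(h(F),h(F')\tw n\big)=\mathrm{CH}^{\dim F-n}(F\times F')\otimes\Lambda=0.
\]
So the identity of $h(F)$ vanishes in $\mathcal C$. This means that $h(F)$ is a direct summand of an object of $\mathcal A$.
\end{proof}

\section{Crepant resolutions of quasi-homogeneous singularities}\label{s5}

In this section $k=\mathbb C$. A singular point $s\in S$ is \textit{quasi-homogeneous} if $\widehat{\mathcal O}_{S,s}$ is isomorphic to the completion $\widehat R$ of a finitely generated graded algebra $R=\bigoplus_{n\geq0}R_n$ with $R_0=\mathbb C$. Suppose that the singularity is isolated, normal and Gorenstein, and that it has a crepant resolution. Then it is canonical, hence rational, and $\Spec R$ is smooth away from its vertex. We denote by $\kappa$ the weight of a homogeneous generator of $\omega_R$.

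We use the following theorem of Flenner \cite{Fl}. If a normal graded algebra $R$ as above has an isolated singularity and $H^2_{\mathfrak m}(R)$ vanishes in positive degrees, then $\mathrm{Cl}(R)\to\mathrm{Cl}(\widehat R)$ is bijective. The vanishing holds for rational singularities.

\begin{lem}\label{lem:model}
Let $\pi\colon X\to S$ be a projective crepant resolution. There is a $\gm$-equivariant projective crepant resolution $Y\to\Spec R$ whose core is isomorphic to $\pi^{-1}(s)$. Moreover, $\kappa>0$ and $\kappa_F=\kappa$ for every fixed component of $Y$.
\end{lem}

\begin{proof}
Put $\widehat X=X\times_S\Spec\widehat R$. Choose a very ample divisor on $\widehat X$ and write it as $\widetilde D+\sum c_lE_l$. Here the $E_l$ are the exceptional divisors, and $\widetilde D$ is the strict transform of a Weil divisor $D$. By Flenner's theorem, we may change this divisor by a linear equivalence so that $D$ comes from an invariant divisor $D_0$ on $\Spec R$. The scheme $\widehat X$ is the blow-up of the fractional ideal
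\[
I=\{\,\varphi\mid\operatorname{div}\varphi+D\geq0,\ \operatorname{ord}_{E_l}\varphi\geq-c_l\ \text{for all } l\,\}.
\]

Let $V\to\Spec R$ be an equivariant resolution that is an isomorphism away from the vertex. The singularity is canonical, so every divisor exceptional over $V\times_R\widehat R$ has positive discrepancy. Hence each $E_l$ appears on $V$ as an exceptional divisor, and it is invariant because $\gm$ is connected. Let $G$ be the sum of the other exceptional divisors of $V$. The fractional ideals
\[
I_n=H^0\Big(V,\mathcal O\big(\widetilde D_0+\textstyle\sum c_lE_l+nG\big)\Big)
\]
are homogeneous. By flat base change, the modules $I_n\widehat R$ form an increasing sequence with union $I$. So $I=I_n\widehat R$ for large $n$.

Let $Y$ be the blow-up of $I_n$. Then $Y\times_R\widehat R\simeq\widehat X$. Thus $Y$ is smooth and crepant along its core, and hence everywhere by equivariance. The generator of $\omega_R$ gives a nowhere vanishing volume form of weight $\kappa$ on $Y$, so $\kappa_F=\kappa$ for all $F$. The fixed component with open attractor has nonnegative weights, not all zero. Therefore $\kappa>0$.
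\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Fix $s$, and let $Y,Y'$ be the models given by lemma \ref{lem:model}, with cores $E_s,E'_s$. A crepant resolution is an isomorphism over the smooth locus. So $Y\setminus E_s$ and $Y'\setminus E'_s$ are both equivariantly isomorphic to the punctured cone.

(1) Both motives are Chow motives by \eqref{eq:BB}. Let $\mathcal A$ be the class of summands of finite sums of twists of $h(E_s)$. By \eqref{eq:BB}, it contains the motives of all the fixed components of $Y$. By \eqref{eq:BB} and \eqref{eq:loc}, the motives
\[
h_c(Y'^{\mu_m}\setminus E'_s)\simeq h_c(Y^{\mu_m}\setminus E_s)
\]
lie in the thick subcategory generated by $\mathcal A$. Every fixed component of $Y'$ has $\kappa_F>0$, so theorem \ref{thm:integral} gives $h(E'_s)\in\mathcal A$. The converse follows by symmetry.

(2) The right-hand side in proposition \ref{prop:link} depends only on the punctured cone and on $\kappa$.

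(3) By (2), $h(E'_s)$ is a summand of a finite-dimensional motive, so it is finite-dimensional. Lemma \ref{lem:kimura} then gives $h(E_s)\simeq h(E'_s)$. Apply lemma \ref{lem:exchange} to $h_S(X)$ and $h_S(X')$, with $Z$ the singular locus, and push forward to $\Spec\mathbb C$. We obtain
\[
h(X)\oplus\bigoplus_sh(E'_s)\simeq h(X')\oplus\bigoplus_sh(E_s).
\]
The finite-dimensional summands cancel by lemma \ref{lem:kimura}.
\end{proof}

\begin{ex}\label{ex:BP}
By proposition \ref{prop:link}, $h(E_s)$ is finite-dimensional if and only if the quotients by $\gm$ of the $\mu_m$-fixed loci of the punctured cone have finite-dimensional motives. This condition does not involve the resolution.

For the singularity $x_0^{a_0}+\dots+x_n^{a_n}=0$, these quotients are finite quotients of Fermat hypersurfaces. Their motives are generated by curves \cite{SK}, so they are finite-dimensional \cite{Ki}. Hence Wang's conjecture holds for any two projective crepant resolutions of a projective variety with Brieskorn-Pham singularities.
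\end{ex}

\section{Appendix: Cancellation of direct summands}\label{s6}

The following two facts are classical.

\begin{lem}\label{lem:cancel}
Let $K$ be an object of an additive category whose endomorphism ring is local. If $A\oplus K\simeq B\oplus K$, then $A\simeq B$.
\end{lem}

\begin{proof}
Let $\alpha\colon K\to K$ and $\beta\colon K\to B$ be components of the isomorphism. Let $\alpha'\colon K\to K$ and $\beta'\colon B\to K$ be components of its inverse, so that $\alpha'\alpha+\beta'\beta=1$. If $\alpha$ is invertible, row and column operations make the isomorphism diagonal, and $A\simeq B$. Otherwise $\beta'\beta$ is a unit, and so is $\alpha+\beta'\beta$. Composing with the unipotent automorphism of $B\oplus K$ defined by $\beta'$ replaces $\alpha$ by this unit.
\end{proof}

\begin{lem}\label{lem:kimura}
Let $M,M'$ be finite-dimensional rational Chow motives.
\begin{enumerate}
\item If $A\oplus M\simeq B\oplus M$ for Chow motives $A$ and $B$, then $A\simeq B$.
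\item If $M\otimes h(\PP^r)\simeq M'\otimes h(\PP^r)$, then $M\simeq M'$.
\end{enumerate}
\end{lem}

\begin{proof}
The numerically trivial endomorphisms of a finite-dimensional motive form a nilpotent ideal, and the quotient by this ideal is a finite-dimensional algebra \cite{Ki,AK}. Such a motive is therefore a finite sum of objects with local endomorphism rings, and these are unique up to order and isomorphism. Assertion (1) follows from lemma \ref{lem:cancel}.

A nonzero Chow motive $K$ is not isomorphic to a nontrivial twist of itself, because $\Hom(K,K\tw n)=0$ for large $n$. Hence the isomorphism classes of finite-dimensional motives embed in a free $\Z[z^{\pm1}]$-module, on which $z$ acts by $\tw1$. Multiplication by $1+z+\dots+z^r$ is injective on this module, which proves (2).
\end{proof}

\end{document}
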